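\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{routine}[1]
  {\par\medskip\centerline{\texttt{#1}}\nopagebreak
   \begin{itemize}\sffamily\small\setlength{\itemsep}{1pt}}
  {\end{itemize}\medskip}
\newcommand{\Order}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Approximate Factorization of Polynomials\\
by Root-Squaring and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kim and Sutherland that an
$\epsilon$-factorization of a normalized polynomial of degree $d$ can be
computed deterministically in
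$\Order{d(\log d)^2|\log\epsilon|+d^2(\log d)^2}$ arithmetic operations.
Instead of lifting paths, we find the real and imaginary parts of the roots
separately by root-squaring, and test each pairing with one value of the
logarithmic derivative. The argument saves a factor of $\log d$ in the first
term, and also locates every root to within $\epsilon$ at the same cost.
\end{abstract}

\section*{Introduction}

How much arithmetic it takes to split a polynomial into linear factors is an
old question. Its modern study includes the work of Sch\"onhage \cite{Sch},
Smale \cite{Sma}, Renegar \cite{Ren}, and Pan \cite{Pan87}. An
\emph{$\epsilon$-factorization} of a monic polynomial $\phi$ of degree $d$ is
a product $\prod_{j=1}^d(z-\lambda_j)$ whose coefficients differ from those
of $\phi$ by less than $\epsilon$. Kim and Sutherland \cite[Theorem~2.1]{KS}
proved that a deterministic algorithm finds one for every $\phi$, and that if
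the coefficients have modulus at most $1$ it needs only
\begin{equation}\label{KS-bound}
  \Order{d(\log d)^2|\log\epsilon|+d^2(\log d)^2}
\end{equation}
operations. Their proof uses the branched covering defined by $\phi$ to show
that Smale's path lifting method reaches half of the roots at once. It must
then certify the approximate zeros, remove duplicates with the Koebe
distortion theorem, and follow the error through repeated deflations.

Sharper bounds than \eqref{KS-bound} are known, and each gives another proof
of it. Pan \cite{Pan87} combines a subdivision of the plane with a separate
procedure for shrinking rapidly onto clusters. Neff and Reif \cite{NR} and
Pan \cite{Pan02} split the polynomial recursively along circles, which they
locate with the help of roots of higher derivatives. Colbrook
\cite[\S3.2]{Col} has recently given a version of this recursion in exact
real arithmetic. We do not aim to improve on these bounds, but to prove
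\eqref{KS-bound} with as little machinery as possible.

\smallskip
Our algorithm uses no Newton iteration, deflation, or recursion, and multiple
roots need no special treatment. Root-squaring gives at most $2d$ real
numbers which approximate all the real and imaginary parts of the roots, so
every root is near a grid of at most $4d^2$ points. We delete grid lines
until the spacing is much larger than the error. A single value of the
logarithmic derivative then tells how many roots belong to a grid point. The
deletions are affordable because each one loses $\Order{\log d}$ bits of
accuracy, while root-squaring supplies a bit for $\Order{d\log d}$
operations. The only algorithms we quote are fast multiplication and fast
multipoint evaluation, on which \cite{KS} also relies.

The closest earlier work is that of Pan and Zhao \cite[\S6]{PZ}, continued in
\cite[\S23.6]{Pan23}, and we take from it the idea of the grid. They form
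the grid by measuring the distances of the roots from two remote centers, and
they also suggest merging overlapping annuli. They choose among the grid
points with a third, random center, and prove that sufficiently isolated
roots are found with high probability. The other ingredients are also known.
Root-squaring is due to Dandelin, Lobachevsky, and Graeffe (see \cite{Hou}).
Ostrowski \cite{Ost} combined it with the Newton polygon, and Sch\"onhage
\cite[\S14]{Sch} used it to approximate the moduli of all the roots. Our
counting test is the one-node case of the discretized Cauchy integral used in
\cite{Sch} and \cite[\S2]{IP}. What we add is the observation that the grid
can be thinned until one node suffices, and then searched exhaustively, all
within the cost \eqref{KS-bound}. This gives a deterministic algorithm for
every polynomial.

Kim and Sutherland state their theorem for their own path lifting algorithm.
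We obtain all of its guarantees, for the same inputs and in the same norm,
with a different algorithm, and we do not reanalyze theirs. Like their
theorem, ours counts exact arithmetic operations. Root-squaring produces very
large numbers, and we make no claim about numerical stability or bit
complexity.

\smallskip
Section~\ref{prelims} fixes the model of computation and proves three
elementary estimates. Section~\ref{algorithm} states the algorithm and the
main result, Theorem~\ref{main}, then examines the routines in turn and adds
up their cost.

\section{Preliminaries}\label{prelims}

\subsection{Bounds on roots and coefficients}

Throughout, $\phi(z)=z^d+\sum_{j<d}a_jz^j=\prod_{j=1}^d(z-\zeta_j)$ is a
complex polynomial of degree $d\ge2$; the case $d=1$ is trivial. Roots are
always counted with multiplicity, and $\log$ is the natural logarithm. As in
\cite{KS}, $\|p\|$ is the largest modulus of a coefficient of $p$, and
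$\phi\in\Pd(1)$ means that $|a_j|\le1$ for all $j$.

\begin{lemma}\label{bounds}
Let $R=2+\max_{j<d}|a_j|^2$. Then $|\zeta_j|<R$ for all $j$. If
$|\lambda_j-\zeta_j|<\tau\le1$ for all $j$, then
\[
  \Bigl\|\phi(z)-\prod_{j=1}^d(z-\lambda_j)\Bigr\|<d\,(R+2)^{d}\,\tau .
\]
\end{lemma}

\begin{proof}
If $|z|\ge R$, then $|a_j|\le|z|-1$ for all $j<d$. Hence
$|\sum_{j<d}a_jz^j|\le|z|^d-1$, and $\phi(z)\ne0$.

Now replace the factors $z-\zeta_j$ by $z-\lambda_j$ one at a time. Each
replacement changes the product by $\zeta_j-\lambda_j$ times a product of
$d-1$ linear factors. The sum of the moduli of the coefficients is a
submultiplicative norm, and is at most $R+2$ for each of these factors. So
each of the $d$ changes has norm less than $\tau(R+2)^{d-1}$.
\end{proof}

\subsection{Fast polynomial arithmetic}\label{fast}

An \emph{operation} is an addition, subtraction, multiplication, division, or
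comparison of real numbers, and a complex number is a pair of reals. The
number $\e$ and the roots of unity used by the fast Fourier transform are
available as constants. We use two standard facts about polynomials of degree
at most $d$, given by their coefficients \cite[Chapter~4]{BM}:
\begin{itemize}
\item[(M)] two of them can be multiplied in $\Order{d\log d}$ operations;
\item[(E)] one of them can be evaluated at any $d$ points in
  $\Order{d(\log d)^2}$ operations.
\end{itemize}
If $g(z)=\prod_{j=1}^d(z-w_j)$, then
$(-1)^dg(z)g(-z)=\prod_{j=1}^d(z^2-w_j^2)$. Thus one multiplication gives the
coefficients of $\prod_j(z-w_j^2)$. Replacing $g$ by this polynomial is
called \emph{root-squaring}.

\subsection{Reading the moduli of roots from the coefficients}

At a root, no term of a polynomial can outweigh all the others together. This
confines the moduli of the roots to $d$ ranges, and is the easy half of the
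Newton polygon estimate. For a monic polynomial $g(z)=\sum_{j=0}^db_jz^j$,
put
\begin{equation}\label{slopes}
  \ell_j=\bigl\lfloor\log\max(1,|b_j|)\bigr\rfloor\quad(0\le j\le d),
  \qquad
  t_k=\max_{0\le j<k}\frac{\ell_j-\ell_k}{k-j}\quad(1\le k\le d).
\end{equation}

\begin{lemma}\label{polygon}
If $g(w)=0$ and $|w|\ge1$, then $\bigl|\log|w|-t_k\bigr|\le2$ for some $k$.
\end{lemma}

\begin{proof}
Suppose not. Put $t=\log|w|\ge0$ and $L_j(s)=\ell_j+js$, and choose
$k\in\{0,\dots,d\}$ to maximize $L_k(t+2)$. If $k\ge1$, then $s\ge t_k$
exactly when $L_k(s)\ge L_j(s)$ for all $j<k$. Hence $t_k\le t+2$, and our
supposition forces $t_k<t-2$. For every value of $k$ we therefore have
$L_j(t-2)\le L_k(t-2)$ when $j<k$, and $L_j(t+2)\le L_k(t+2)$ when $j>k$.
That is,
\[
  L_j(t)\le L_k(t)-2|j-k|\qquad(0\le j\le d).
\]
Since $\ell_d=0$, the case $j=d$ reads $\ell_k\ge(d-k)(t+2)$. So $k=d$ or
$\ell_k>0$, and in both cases $|b_k|\ge\e^{\ell_k}$. Since also
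$|b_j|\le\e^{\ell_j+1}$ for all $j$,
\[
  \sum_{j\ne k}|b_jw^j|\le\sum_{j\ne k}\e^{L_j(t)+1}
  \le\frac{2\e}{\e^2-1}\,\e^{L_k(t)}<\e^{L_k(t)}\le|b_kw^k| .
\]
This contradicts $g(w)=0$.
\end{proof}

\subsection{Counting roots with one evaluation}

Seen from an intermediate distance, an isolated cluster of $m$ roots looks
like a root of multiplicity $m$. From now on, let $K=40d^2$.

\begin{lemma}\label{count}
Let $f$ be a polynomial of degree $d$, let $\rho>0$, and put $h=8d\rho$.
Suppose that distinct points of a set $\cG\subset\mathbb{C}$ are at least
$K\rho$ apart, and that every root of $f$ is within $2\rho$ of a point of
$\cG$. For $c\in\cG$, let $m(c)$ be the number of roots within $2\rho$ of
$c$. Then $f(c+h)\ne0$, and
\[
  \left|\frac{hf'(c+h)}{f(c+h)}-m(c)\right|\le\frac13 .
\]
\end{lemma}

\begin{proof}
If a root $\xi$ is within $2\rho$ of $c$, then $|c+h-\xi|\ge6d\rho$, so
\[
  \left|\frac{h}{c+h-\xi}-1\right|=\frac{|\xi-c|}{|c+h-\xi|}\le\frac1{3d}.
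\]
Any other root $\xi$ is within $2\rho$ of a different point of $\cG$. Then
$|c+h-\xi|\ge(K-8d-2)\rho\ge24d^2\rho$, so $|h/(c+h-\xi)|\le1/(3d)$. In
particular, $c+h$ is not a root. Now add these $d$ estimates, using
$f'(z)/f(z)=\sum_\xi1/(z-\xi)$.
\end{proof}

\section{A factorization algorithm}\label{algorithm}

\subsection{The algorithm and the main theorem}

The main routine moves the roots into the unit square, fixes a working
accuracy $\delta$, and builds a grid. It then outputs each grid point, in the
original coordinates, as many times as there are roots near it.

\begin{routine}{Main Routine}
\item Input $\phi$ and $\epsilon>0$.
\item Let $R=2+\max_{j<d}|a_j|^2$ and
      $\tau=\min(1,\epsilon)\big/\bigl(d(R+2)^d\bigr)$.
\item Let $T(z)=R(2z-1-\ii)$ and $f(z)=\phi(T(z))/(2R)^d$.
\item Let $n$ be the least integer with
      $2^{-n}\le\tau\big/\bigl(R(2K)^{2d}\bigr)$, and let $\delta=2^{-n}$.
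\item Let $\cS_0=\texttt{find-coordinates}(f,1)\,\cup\,
      \texttt{find-coordinates}(f,-\ii)$.
\item Let $(\cS,\rho)=\texttt{thin-out}(\cS_0,4\delta)$.
\item Let $\cG=\{x+\ii y: x,y\in\cS\}$ and $h=8d\rho$.
\item For each $c\in\cG$, output $m$ copies of $T(c)$, where $m$ is the
      integer nearest to $\re\bigl(hf'(c+h)/f(c+h)\bigr)$.
\end{routine}

The first subroutine approximates the real parts of the roots of $f$ when
$\sigma=1$, and the imaginary parts when $\sigma=-\ii$. It may return
superfluous values, and it says nothing about multiplicities.

\begin{routine}{function find-coordinates$(f,\sigma)$}
\item Let $g(z)=(\sigma\delta)^d f\bigl((z-1)/(\sigma\delta)\bigr)$.
\item Apply root-squaring to $g$ a total of $2n$ times.
\item Compute $t_1,\dots,t_d$ from the coefficients of $g$ by \eqref{slopes}.
\item Return $\{\delta t_1,\dots,\delta t_d\}$.
\end{routine}

The second gives up accuracy in exchange for separation. The variable $\rho$
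records the current bound on the error.

\begin{routine}{function thin-out$(\cS,\rho)$}
\item While two distinct points of $\cS$ are less than $K\rho$ apart
  \begin{itemize}
  \item Delete one of the two from $\cS$.
  \item Replace $\rho$ by $2K\rho$.
  \end{itemize}
\item Return $(\cS,\rho)$.
\end{routine}

\begin{theorem}\label{main}
For every monic polynomial $\phi$ of degree $d$ and every $\epsilon>0$, the
algorithm above halts and outputs $d$ points $\lambda_1,\dots,\lambda_d$.
Suitably numbered, they satisfy
\[
  \Bigl\|\phi(z)-\prod_{j=1}^d(z-\lambda_j)\Bigr\|<\epsilon
  \qquad\text{and}\qquad
  |\lambda_j-\zeta_j|<\epsilon\quad(1\le j\le d).
\]
If $\phi\in\Pd(1)$, the number of operations is at most
\[
  \Order{d(\log d)|\log\epsilon|+d^2(\log d)^2}.
\]
\end{theorem}

This contains the bound \eqref{KS-bound}. It also contains the bound
$\Order{d^2(\log d)^2|\log\epsilon|+d^2(\log d)^2}$ of
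\cite[Corollary~2.2]{KS} for approximating the roots themselves. The next
three subsections prepare the proof, which is completed in
Section~\ref{proof}.

\subsection{Finding the coordinates}

The roots of the monic polynomial $f$ are $\xi_j=(\zeta_j/R+1+\ii)/2$. By
Lemma~\ref{bounds}, their real and imaginary parts lie in $[0,1]$. Note also
that $\delta\le1/4$. Since $1+\delta\xi$ is close to $\e^{\delta\xi}$, its
modulus records the real part of $\xi$. Root-squaring magnifies this
information until Lemma~\ref{polygon} can read it.

\begin{lemma}\label{coordinates}
For each root $\xi$ of $f$, each of $\re\xi$ and $\im\xi$ is within $4\delta$
of a point of $\cS_0$.
\end{lemma}

\begin{proof}
Let $\sigma\in\{1,-\ii\}$ and $u=\sigma\delta\xi$. Then $\re u\ge0$ and
$|u|^2\le2\delta^2<1/4$. The polynomial $g$ is monic, and initially has the
root $1+u$. After $2n$ squarings it has the root $w=(1+u)^{1/\delta^2}$, and
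$|w|\ge1$. The power series of the logarithm gives $|\log(1+u)-u|\le|u|^2$
for $|u|\le1/2$, so
\[
  \bigl|\delta\log|w|-\re(\sigma\xi)\bigr|
  =\frac{\bigl|\re\bigl(\log(1+u)-u\bigr)\bigr|}{\delta}\le2\delta .
\]
By Lemma~\ref{polygon}, $\delta\log|w|$ is within $2\delta$ of some
$\delta t_k$. Finally, $\re(\sigma\xi)$ is $\re\xi$ for $\sigma=1$ and
$\im\xi$ for $\sigma=-\ii$.
\end{proof}

\subsection{Thinning the grid}

\begin{lemma}\label{grid}
The routine \texttt{thin-out} halts after at most $2d-1$ passes, with
$\rho\le2\tau/(RK)$. The resulting $\cG$ and $\rho$ satisfy the hypotheses of
Lemma~\ref{count} for $f$.
\end{lemma}

\begin{proof}
The set $\cS_0$ has at most $2d$ points. Each pass deletes one and leaves at
least one, so there are at most $2d-1$ passes. By the choice of $\delta$, the
final $\rho$ is at most $4\delta(2K)^{2d-1}\le2\tau/(RK)$.

At every stage, the real and imaginary parts of the roots of $f$ are within
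$\rho$ of $\cS$. This holds at the start by Lemma~\ref{coordinates}. It
survives a pass, because a number within $\rho$ of the deleted point is
within $(K+1)\rho\le2K\rho$ of the other point of the pair. Hence every root
is within $\sqrt2\,\rho$ of a point of $\cG$. When the loop ends, distinct
points of $\cS$ are at least $K\rho$ apart, and so are distinct points of
$\cG$.
\end{proof}

\subsection{Arithmetic complexity}\label{cost}

We count the operations in terms of $n$ and $d$.

\begin{itemize}
\item The parameters cost $\Order{d+n}$, since $\delta$ is found by repeated
  halving. The three affine substitutions cost $\Order{d^2}$ by Horner's
  rule.

\item The $4n$ root-squarings cost $\Order{nd\log d}$, by (M).

\item The integers $\ell_j$ can be found without a logarithm routine. The
  roots of the final $g$ have modulus at most
  $(1+2\delta)^{1/\delta^2}\le\e^{2/\delta}$, so
  $|b_j|\le(1+\e^{2/\delta})^d$ and $0\le\ell_j\le3d/\delta<2^{2n}$. Now
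  $\ell_j$ is the largest integer $\ell$ with
  $\e^{2\ell}\le\max(1,|b_j|^2)$. Once
  $\e^2,\e^4,\e^8,\dots,\e^{2^{2n}}$ have been tabulated by squaring, its
  binary digits are found from the top down, with one multiplication and one
  comparison each. So the $\ell_j$ cost $\Order{nd}$ in all, and the $t_k$
  cost a further $\Order{d^2}$.

\item In \texttt{thin-out} we sort $\cS$ once. Each pass scans for the first
  close pair of neighbors and deletes the larger. This costs $\Order{d^2}$
  in all.

\item We evaluate $f$ and $f'$ at the points $c+h$ in at most $4d$ batches of
  at most $d$ points. By (E), this costs $\Order{d^2(\log d)^2}$. By
  Lemmas~\ref{count} and~\ref{grid}, each nearest integer lies in
  $\{0,\dots,d\}$, so bisection finds them all in $\Order{d^2\log d}$
  operations.
\end{itemize}

The total is $\Order{nd\log d+d^2(\log d)^2}$.

\subsection{Proof of the main theorem}\label{proof}

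By Lemmas~\ref{grid} and~\ref{count}, the algorithm halts, and for each
$c\in\cG$ it outputs $T(c)$ once for every root of $f$ within $2\rho$ of $c$.
Since $K>4$, each root $\xi_j$ is within $2\rho$ of exactly one grid point
$c_j$. The output therefore consists of the $d$ points $\lambda_j=T(c_j)$,
and
\[
  |\lambda_j-\zeta_j|=2R\,|c_j-\xi_j|\le4R\rho\le8\tau/K<\tau\le
  \min(1,\epsilon).
\]
Lemma~\ref{bounds} now gives
$\|\phi(z)-\prod_j(z-\lambda_j)\|<d(R+2)^d\tau\le\epsilon$.

If $\phi\in\Pd(1)$, then $R\le3$, so $n=\Order{|\log\epsilon|+d\log d}$. By
Section~\ref{cost}, the number of operations is
$\Order{d(\log d)|\log\epsilon|+d^2(\log d)^2}$. This proves
Theorem~\ref{main}. \qed

\end{document}
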